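\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\ze{\zeta}
\newcommand\e{\mathrm e}
\newcommand\dd{\,\mathrm d}
\newcommand\EE{\mathbf E}
\newcommand\PP{\mathbf P}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\G{\mathcal G}
\newcommand\En{\mathcal E_n}
\DeclareMathOperator\Tr{Tr}

\title{Trace-Norm Convergence of Random Tridiagonal Matrices\\ to Stochastic Semigroups}
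\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that high powers of random tridiagonal matrices, symmetric or not, converge in weighted trace norm to the semigroup of a continuum Schr\"odinger operator. The result holds at every scaling and for both Dirichlet and Robin boundary conditions. Beyond local convergence, the noise need only satisfy an oscillation bound. For symmetric matrices with independent entries and a regular potential, this bound is also necessary for convergence at all noise strengths. For independent noise with tails lighter than $\exp(-\kappa s^{4/3})$ for every $\kappa$, the convergence holds in every $L^p$.

These results contain the convergence theorems of Gaudreau Lamarre \cite{GL20}, prove his conjecture on the traces of spiked models, and answer his question on matrices with complex eigenvalues. For generalized $\beta$-Hermite ensembles with centered i.i.d.\ noise we find the exact thresholds: edge universality holds if and only if the variance is finite, and the moments of the traces converge if and only if the tail condition with exponent $4/3$ holds.
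\end{abstract}

\section{Introduction}

\subsection{Operator Limits at the Soft Edge}

The $\beta$-ensembles admit tridiagonal matrix models \cite{DE}. Edelman and Sutton \cite{ES} observed that near the spectral edge these models resemble discretizations of the {\bf stochastic Airy operator}
\[\mathrm{SAO}_\beta=-\frac{\mathrm d^2}{\mathrm dx^2}+x+\frac2{\sqrt\beta}B'(x)\qquad\text{on }\R_+=[0,\infty),\]
where $B$ is a standard Brownian motion. Ram\'irez, Rider, and Vir\'ag \cite{RRV} proved this by means of a general convergence criterion for the low-lying spectrum of symmetric tridiagonal matrices. Bloemendal and Vir\'ag \cite{BV} showed that a critical rank-one spike turns the Dirichlet boundary condition into a Robin condition. Convergence to $\mathrm{SAO}_\beta$ in the norm resolvent sense is known for $\beta$-ensembles with convex polynomial potentials \cite{KRV}. Recently, Kwak \cite{Kwak} obtained it for tridiagonalized Wigner matrices, together with sharp rates for the resolvents of $\beta$-ensembles.

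\subsection{Semigroup Limits}

Gorin and Shkolnikov \cite{GS} studied high powers of the matrices rather than resolvents. For generalized $\beta$-Hermite ensembles, they proved that matrix elements and traces of these powers converge, in law and in moments, to those of the {\bf stochastic Airy semigroup} $\e^{-t\,\mathrm{SAO}_\beta/2}$. Matrix elements of spiked models were treated in \cite{GLS}.

The most general results of this kind that we know of are \cite[Theorems 2.20 and 2.21]{GL20}. They apply to possibly non-symmetric matrices of size $n+1$ that discretize a Schr\"odinger operator with mesh $1/m_n$. They require that $m_n\asymp n^{\mathfrak d}$ with $1/13<\mathfrak d<1/2$, that the potential grow polynomially near the far end of the matrix, and that the normalized noise variables be independent with $q$-th moments at most $C^qq^{\gamma q}$ for some $\gamma<2/3$. The same moment condition appears in \cite{GLS,GS}. Convergence of traces is proved only for the Dirichlet condition; the Robin case is \cite[Conjecture 2.23]{GL20}. Convergence of eigenvalues is deduced only for diagonalizable matrices with real spectrum; the complex case is \cite[Question 3.3]{GL20}.

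\subsection{Overview of Main Results}

We strengthen the theorems of \cite{GL20} in three ways.

Firstly, we prove convergence in trace norm, with weights and locally uniformly in time, for all boundary conditions (Theorem \ref{thm:main}). Any scale $1\ll m_n\ll n$ is allowed, and the potential only has to grow faster than a logarithm. Independence and moment bounds are replaced by a condition on the local oscillations of the noise. As a consequence, the low-lying eigenvalues converge with no hypothesis on the rest of the spectrum (Proposition \ref{prop:eig}).

Secondly, for independent noise we prove convergence in every $L^p$ under a tail condition that holds whenever $\gamma<3/4$ (Theorem \ref{thm:moments}). This contains both theorems of \cite{GL20} and proves the conjecture (Corollary \ref{cor:conj}).

Thirdly, we prove converses. For symmetric matrices with independent entries and a regular potential, the oscillation condition is equivalent to convergence at every noise strength (Theorem \ref{thm:converse}). For Hermite-type matrices with i.i.d.\ noise, finite variance is necessary and sufficient for convergence in law, and our tail condition is necessary and sufficient for convergence of moments (Corollary \ref{cor:hermite}). The former is a tridiagonal counterpart of the Lee--Yin criterion for Wigner matrices \cite{LY}.

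The proofs in \cite{GL20,GLS,GS} expand matrix powers over random walk paths and use strong invariance principles for local times. We use no path expansion. In particular, we neither need nor prove the coupling of reflected bridges proposed in \cite[Conjecture 6.11]{GL20}. Our main tool is a deterministic energy inequality for a single multiplication by the matrix (Proposition \ref{prop:energy}). It bounds all singular values of that matrix, and Horn's inequality carries the bound to high powers without any use of symmetry.

Several supporting ideas are borrowed. Controlling the noise by summation by parts and identifying the limit by compactness follow \cite{BV,RRV}, whose oscillation hypothesis is the model for ours. Related local criteria for form boundedness are due to Maz'ya and Verbitsky \cite{MV}. Conjugation by exponential weights is Davies' method \cite{Davies}, and the passage from resolvents to strong convergence of powers goes back to Trotter \cite{Trotter}. The link between convergence of traces and convergence in trace norm is pointed out in \cite[Remark 2.9]{GS}.

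\subsection{Organization}

Section \ref{sec:setup} contains the models and the main theorems, and Section \ref{sec:app} their applications. Section \ref{sec:energy} establishes the energy inequality. The three main theorems are proved in Sections \ref{sec:main}, \ref{sec:moments}, and \ref{sec:converse}.

\section{Setup and Main Results}\label{sec:setup}

\subsection{Random Matrix Models}

\begin{assumption}[Scaling]\label{as:scale}
We have $m_n\to\infty$ and $n/m_n\to\infty$. Moreover, $w_n\geq0$ and
\[b_n:=m_n(1-w_n)\to w\in(-\infty,\infty].\]
\end{assumption}

Matrices are indexed by $\{0,\ldots,n\}$. Let $\Delta_n^w$ be the tridiagonal matrix with off-diagonal entries $m_n^2$ and diagonal entries $-2m_n^2$, except that $\Delta^w_n(0,0)=(w_n-2)m_n^2$. Let $Q_n$ be a real random tridiagonal matrix, and write
\[Q_n(a,a)=D_n(a),\qquad Q_n(a,a+1)=U_n(a),\qquad Q_n(a+1,a)=L_n(a).\]
For $E\in\{D,U,L\}$ we decompose $E_n=V_n^E+\xi_n^E$ into a deterministic {\bf potential} $V^E_n$ and a random {\bf noise} $\xi^E_n$.

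\begin{definition}[Matrix Models]
With $\tau_n:=2/(3m_n^2)$, we set
\[\hat H_n:=\tfrac12(-\Delta^w_n+Q_n),\qquad M_n:=I-\tau_n\hat H_n,\qquad\hat K_n(t):=M_n^{\lfloor t/\tau_n\rfloor}.\]
\end{definition}

The Dirichlet model of \cite{GL20} is the case $w_n=0$, and its Robin model is the case $w<\infty$.

\begin{notation}
We identify a sequence $f$ on $\N_0=\{0,1,\ldots\}$ with the step function $x\mapsto f(\lfloor m_nx\rfloor)$, and we extend vectors of $\C^{n+1}$ by zero. The inner product of $L^2=L^2(\R_+)$ then becomes $\langle f,g\rangle=m_n^{-1}\sum_a\overline{f(a)}g(a)$. A matrix $A$ acts on $L^2$ as $A\pi_n$, where $\pi_n$ is the orthogonal projection onto $\C^{n+1}$. This gives the same $\langle f,Ag\rangle$ and $\Tr A$ as in \cite{GL20}. We write $\|\cdot\|$ for the $L^2$ and operator norms, $s_1(A)\geq s_2(A)\geq\cdots$ for singular values, and $\|A\|_1=\sum_js_j(A)$.

Hypotheses and estimates are meant for $n$ large enough. Constants $C,c>0$ do not depend on $n$ and may change between lines. We often drop the index $n$ in proofs.
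\end{notation}

\subsection{Continuum Limit}

Let $V\geq0$ be a continuous function and $W$ a continuous random process on $\R_+$ with $W(0)=0$. Let $\mathcal C_w$ consist of the smooth functions with compact support in $[0,\infty)$ if $w<\infty$, and in $(0,\infty)$ if $w=\infty$. The completion $\mathcal D_w$ of $\mathcal C_w$ for the norm $\|f\|_*^2=\|f'\|^2+\|(1+V)^{1/2}f\|^2$ consists of all $f\in H^1(\R_+)$ with $\|f\|_*<\infty$, subject to $f(0)=0$ if $w=\infty$.

\begin{definition}[Continuum Limit]
For $f,g\in\mathcal C_w$, let
\begin{equation}\label{eq:form}
\mathfrak h(f,g):=\tfrac12\langle f',g'\rangle+\tfrac w2\overline{f(0)}g(0)+\langle f,Vg\rangle-\int_0^\infty W\,(\bar fg)'\dd x,
\end{equation}
where the boundary term is omitted if $w=\infty$. We denote by $\hat H=-\frac12\Delta+V+W'$ the self-adjoint operator associated with the closure of $\mathfrak h$, and we set $\hat K(t):=\e^{-t\hat H}$.
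\end{definition}

Under our assumptions, $\hat H$ is almost surely well defined with simple eigenvalues $\mu_1<\mu_2<\cdots\to\infty$ (Lemma \ref{lem:limit}).

\begin{remark}\label{rem:FK}
Suppose that $W$ is a Brownian motion and $V(x)/\log x\to\infty$. By the main theorem of \cite{GL21}, for each $t>0$ we have almost surely
\[\hat K(t)f(x)=\EE^x\Big[\exp\Big(-\int_0^\infty L^y_t\,\big(V(y)\dd y+\mathrm dW(y)\big)-w\mathfrak L^0_t\Big)f(X(t))\Big].\]
Here $X$ is an independent reflected Brownian motion (killed at zero if $w=\infty$), and $L$ and $\mathfrak L$ are its interior and boundary local times. Thus $\hat K(t)$ is the limit considered in \cite{GL20}. We use the formula only for this identification.
\end{remark}

\subsection{Technical Assumptions}

For indices outside the matrix ($a>n$, or $a=n$ and $E\neq D$), we set $V^E_n(a):=m_n^2$ and $\xi^E_n(a):=0$. This amounts to extending $M_n$ by zero.

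\subsubsection{Assumptions on the Potential}

\begin{assumption}[Potential Convergence]\label{as:pot}
We have $0\leq V_n^E\leq2m_n^2$ for each $E$, and $\frac12\sum_EV^E_n(\lfloor m_nx\rfloor)\to V(x)$ uniformly on compact sets.
\end{assumption}

The quantity $1-V^E_n(a)/m_n^2$ may be negative, so we factor out its sign. Let $\sigma^E_n(a):=1$ if $V^E_n(a)\leq m_n^2$ and $\sigma_n^E(a):=-1$ otherwise. With $\bar V^E_n:=\min\{V^E_n,2m_n^2-V^E_n\}$ and $\bar\xi^E_n:=\sigma^E_n\xi^E_n$, the entries of $3M_n$ are
\begin{equation}\label{eq:entries}
1-\frac{E_n(a)}{m_n^2}=\sigma^E_n(a)\Big(1-\frac{\bar V^E_n(a)+\bar\xi^E_n(a)}{m_n^2}\Big),
\end{equation}
with an extra term $w_n$ at $(0,0)$. If $V^E_n\leq m_n^2$, then $\bar V^E_n=V^E_n$ and $\bar\xi^E_n=\xi^E_n$. We also set
\[\bar\xi_n:=\sum_E\bar\xi_n^E,\qquad\bar V_n:=\frac13\sum_E\bar V^E_n,\qquad v_n(a):=\min_{b\geq a}\bar V_n(b).\]
Note that $v_n$ is nondecreasing and $0\leq v_n\leq\bar V_n\leq m_n^2$.

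\begin{definition}
A {\bf weight} is a nondecreasing Lipschitz function $\psi:\R_+\to\R_+$ with the following property. For every $\theta>0$ there is $c$ such that, for large $n$,
\[v_n(a)\geq\theta\psi(a/m_n)-c,\qquad0\leq a\leq n.\]
\end{definition}

Sums and nonnegative multiples of weights are weights.

\begin{assumption}[Growth]\label{as:growth}
The function $x\mapsto\log(1+x)$ is a weight.
\end{assumption}

The logarithm cannot be improved. If $W=0$ and $V$ is nondecreasing, Dirichlet bracketing gives $\Tr\hat K(t)\geq c_tJ\e^{-tV(J)}$ for all $J\in\N$. So the trace is finite for all $t>0$ only if $V(x)/\log x\to\infty$.

\subsubsection{Assumptions on the Noise}

\begin{assumption}[Noise Convergence]\label{as:noise}
The processes
\[W_n(x):=\frac1{2m_n}\sum_{a=0}^{\lfloor m_nx\rfloor}\big(\xi^D_n(a)+\xi^U_n(a)+\xi^L_n(a)\big)\]
converge in law to $W$ in the Skorokhod topology. For every $E$ and $R>0$, we have $\max_{a\leq Rm_n}|\xi^E_n(a)|/m_n\to0$ in probability.
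\end{assumption}

For $\la\geq1$, let
\[h(a)=h_{n,\la}(a):=\sqrt{\la+v_n(a)}.\]
For $\eps>0$, let $\G_n(\la,\eps)$ be the event that for all $E$ and $a\geq0$,
\begin{equation}\label{eq:good}
|\xi^E_n(a)|\leq\eps m_nh(a)\qquad\text{and}\qquad\max_{0\leq k\leq m_n/h(a)}\Big|\sum_{b=a}^{a+k}\bar\xi_n(b)\Big|\leq\eps m_nh(a).
\end{equation}
These events increase with $\la$. The second condition says that the noise, averaged over a window of $m_n/h(a)$ sites, is small compared with $\la+v_n(a)$.

\begin{assumption}[Oscillation]\label{as:osc}
For every $\eps>0$, $\lim_{\la\to\infty}\liminf_{n\to\infty}\PP[\G_n(\la,\eps)]=1$.
\end{assumption}

\subsubsection{Assumptions for the Convergence of Moments}

\begin{assumption}[Independence]\label{as:ind}
For each $n$ and $E$, the variables $\xi^E_n(a)$, $a\geq0$, are independent. The three sequences may depend on one another. For some $C$ and all $E$ and $a$,
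\[\EE[\xi^E_n(a)^2]\leq Cm_n\qquad\text{and}\qquad\sum_{a\leq b\leq a+m_n}\big|\EE[\xi^E_n(b)]\big|\leq Cm_n.\]
\end{assumption}

\begin{assumption}[Tails]\label{as:tails}
For every $\kappa>0$,
\[\limsup_{n\to\infty}\max_{E,a}\EE\Big[\big(1+|\xi^E_n(a)/m_n^2|^{4/3}\big)^{\kappa m_n^2}\Big]<\infty.\]
\end{assumption}

\begin{remark}\label{rem:tails}
With $\ze=\xi^E_n(a)/m_n^{1/2}$, the last expectation is at most $\EE[\exp(\kappa|\ze|^{4/3})]$. Expanding the exponential shows that Assumption \ref{as:tails} holds if $\EE|\ze|^q\leq C^qq^{\gamma q}$ for all $q\in\N$, uniformly in $n$, $E$, and $a$, with $\gamma<3/4$.
\end{remark}

\subsection{Main Theorems}

By Skorokhod's representation theorem, Assumption \ref{as:noise} lets us define all $Q_n$ and $W$ on one probability space so that $W_n\to W$ in probability, uniformly on compact sets. We fix any such coupling.

\begin{theorem}\label{thm:main}
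Suppose that Assumptions \ref{as:scale}, \ref{as:pot}, and \ref{as:growth}--\ref{as:osc} hold. For every weight $\psi$ and all $0<t_0<t_1$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\sup_{t_0\leq t\leq t_1}\big\|\e^\psi\big(\hat K_n(t)-\hat K(t)\big)\e^\psi\big\|_1=0
\end{equation}
in probability. In particular, for all $t>0$ and measurable $f,g$ with $|f|,|g|\leq C\e^\psi$,
\begin{equation}\label{eq:observables}
\Tr\hat K_n(t)\to\Tr\hat K(t)\qquad\text{and}\qquad\langle f,\hat K_n(t)g\rangle\to\langle f,\hat K(t)g\rangle
\end{equation}
in probability.
\end{theorem}

\begin{theorem}\label{thm:moments}
Suppose that Assumptions \ref{as:scale}, \ref{as:pot}, \ref{as:growth}, \ref{as:noise}, \ref{as:ind}, and \ref{as:tails} hold. Then Assumption \ref{as:osc} holds, and the limits \eqref{eq:main} and \eqref{eq:observables} hold in $L^p(\PP)$ for every $p<\infty$.
\end{theorem}

\begin{corollary}\label{cor:conj}
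Under the hypotheses of Theorem 2.20 or Theorem 2.21 of \cite{GL20}, any finite family of the quantities in \eqref{eq:observables} converges in joint distribution and mixed moments. In particular, \cite[Conjecture 2.23]{GL20} is true.
\end{corollary}

\begin{proof}
We check the hypotheses of Theorem \ref{thm:moments}; the limits agree by Remark \ref{rem:FK}. Assumptions \ref{as:scale} and \ref{as:pot} are immediate. In \cite{GL20}, some $E$ satisfies $\theta\log(1+a/m_n)-c(\theta)\leq V^E_n(a)\leq m_n^2$ for every $\theta$, which gives Assumption \ref{as:growth}. The three partial sum processes converge jointly to Brownian motions, which gives Assumption \ref{as:noise}. Each noise sequence is independent and obeys the moment bound of Remark \ref{rem:tails} with $\gamma<2/3$. Its means are bounded, except at $O(1)$ sites where they are $O(m_n^{1/2})$. This gives Assumptions \ref{as:ind} and \ref{as:tails}.
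\end{proof}

The sub-Gaussian hypothesis on $D_n(0)$ made in \cite[Theorem 2.21]{GL20} is not needed. For the converse to Theorem \ref{thm:main}, let $\hat H_n^{(u)}$ denote the matrix $\hat H_n$ with all noise terms multiplied by $u\in\R$.

\begin{theorem}\label{thm:converse}
Suppose that Assumptions \ref{as:scale}, \ref{as:pot}, \ref{as:growth}, \ref{as:noise}, and \ref{as:ind} hold. Suppose also that $V^U_n=V^L_n$, that $\xi^U_n=\xi^L_n$ is independent of $\xi_n^D$, that $V^E_n\leq m_n^2$ for each $E$, and that
\begin{equation}\label{eq:regular}
\bar V_n(b)\leq C\big(1+v_n(a)\big)\qquad\text{whenever }b\leq\min\{a+m_n,n-1\}.
\end{equation}
Then the following are equivalent:
\begin{enumerate}
\item Assumption \ref{as:osc} holds.
\item For every $u\in\R$, the conclusion of Theorem \ref{thm:main} holds for $\hat H^{(u)}_n$, with $uW$ in place of $W$.
\item For every $u\in\R$, the smallest eigenvalue of $\hat H_n^{(u)}$ is bounded below in probability.
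\end{enumerate}
\end{theorem}

\section{Applications to Random Matrices}\label{sec:app}

\subsection{Application 1. Eigenvalues of Non-Symmetric Matrices}

Let $\mu_{n;1},\ldots,\mu_{n;n+1}\in\C$ be the eigenvalues of $\hat H_n$, repeated according to algebraic multiplicity and ordered by increasing real part. The next result, proved in Section \ref{sec:eig}, answers \cite[Question 3.3]{GL20}. The matrix need not be diagonalizable.

\begin{proposition}\label{prop:eig}
Under the hypotheses of Theorem \ref{thm:main}, for every $k\in\N$ we have $\mu_{n;k}\to\mu_k$ in probability. With probability tending to one, $\mu_{n;k}$ is real and algebraically simple.
\end{proposition}

\subsection{Application 2. Noise with Two Moments}

When the potential grows like a power, the oscillation bound follows from a condition of Lindeberg type. This is proved in Section \ref{sec:lind}.

\begin{proposition}\label{prop:lind}
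Suppose that Assumptions \ref{as:scale}, \ref{as:pot}, and \ref{as:ind} hold, and that $v_n(a)\geq c(1+a/m_n)^\alpha-C$ for $0\leq a\leq n$, where $\alpha>0$. If
\begin{equation}\label{eq:lind}
\lim_{n\to\infty}\sum_{a=0}^n\PP\big[|\xi^E_n(a)|>\delta m_n(1+a/m_n)^{\alpha/2}\big]=0
\end{equation}
for every $E$ and $\delta>0$, then Assumption \ref{as:osc} holds.
\end{proposition}

\subsection{Application 3. Sharp Conditions for Hermite-Type Ensembles}

Let $(\ze^D_a,\ze^U_a,\ze^L_a)_{a\geq0}$ be i.i.d.\ copies of a centered random vector $(\ze^D,\ze^U,\ze^L)$. Let $m_n=n^{1/3}$, and let $w_n$ satisfy Assumption \ref{as:scale}. Define the tridiagonal matrix $A_n$ by
\begin{gather*}
A_n(a,a)=-\ze^D_a+w_n\sqrt n\,\mathbf 1_{\{a=0\}},\\
A_n(a,a+1)=\sqrt{n-a}-\ze^U_a,\qquad A_n(a+1,a)=\sqrt{n-a}-\ze^L_a.
\end{gather*}
Then $n^{1/6}(2\sqrt n\,I-A_n)=2\hat H_n$, where
\begin{equation}\label{eq:hermite}
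V^D_n(a)=0,\qquad V^U_n(a)=V^L_n(a)=m_n^2\big(1-\sqrt{1-a/n}\big),\qquad\xi^E_n(a)=m_n^{1/2}\ze^E_a.
\end{equation}
Consider the two conditions
\begin{align}
\EE[(\ze^E)^2]&<\infty\quad\text{for all }E,\label{eq:var}\\
\EE\big[\exp(\kappa|\ze^E|^{4/3})\big]&<\infty\quad\text{for all $E$ and all }\kappa>0.\label{eq:43}
\end{align}

\begin{corollary}\label{cor:hermite}\leavevmode
\begin{enumerate}
\item If \eqref{eq:var} holds, then Theorem \ref{thm:main} and Proposition \ref{prop:eig} apply. The limit is $2\hat H=\mathrm{SAO}_\beta$ with boundary parameter $w$, where $4/\beta=\mathrm{Var}[\ze^D+\ze^U+\ze^L]$ and $\beta=\infty$ is allowed. If \eqref{eq:43} holds, then Theorem \ref{thm:moments} applies.
\item Conversely, suppose that $\ze^U=\ze^L$ is independent of $\ze^D$. If $n^{1/6}(\la_{\max}(A_n)-2\sqrt n)$ is tight, or if $\Tr\hat K_n(t)$ is tight for one $t>0$, then \eqref{eq:var} holds. If $\limsup_n\EE|\Tr\hat K_n(t)|<\infty$ for every $t>0$, then \eqref{eq:43} holds.
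\end{enumerate}
\end{corollary}

\subsection{Proof of Corollary \ref{cor:hermite}}

(1) By \eqref{eq:hermite}, $V(x)=x/2$ and $v_n(a)\geq a/(3m)$ for $a\leq n$. With $\alpha=1$, the sum in \eqref{eq:lind} is at most $\sum_{a\geq0}\PP[(\ze^E)^2>\delta^2(m+a)]$, which tends to zero under \eqref{eq:var}. Together with Donsker's theorem, this gives Assumption \ref{as:noise}. The claims now follow from Proposition \ref{prop:lind} and Remark \ref{rem:tails}.

(2) Let $\vartheta_n=\lfloor3tn^{2/3}/2\rfloor$, and let $\mathcal N_t$ be the set of $n$ for which $\vartheta_n$ is even. The ratios of consecutive elements of $\mathcal N_t$ tend to one. Since $M_n$ is symmetric,
\begin{equation}\label{eq:even}
\Tr\hat K_n(t)\geq\|M_n\|^{\vartheta_n}\geq-\vartheta_n\tau_n\mu_{n;1},\qquad n\in\mathcal N_t.
\end{equation}

We start with moments. If $|\ze^E_1|>7\sqrt n$, then some entry of $M_n$ has modulus at least $2$. So a bound on $\EE|\Tr\hat K_n(t)|$ gives $\PP[|\ze^E|>7\sqrt n]\leq C_t2^{-\vartheta_n}$ for large $n\in\mathcal N_t$. Hence $\PP[|\ze^E|>s]\leq C_t2^{-t(s/8)^{4/3}}$ for large $s$. As $t$ is arbitrary, \eqref{eq:43} follows.

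Now assume either tightness hypothesis. By \eqref{eq:even}, $\mu_{n;1}$ is bounded below in probability along some $\mathcal N_t$, and we restrict $n$ to this set. In particular, $\PP[\la_{\max}(A_n)>3\sqrt n]\to0$. For odd $a<n$, testing $A_n$ on the coordinate vector $e_a$ and on $e_a+e_{a+1}$ gives
\[\la_{\max}(A_n)\geq\max\big\{-\ze^D_a,\,-\ze^U_a-\tfrac12(\ze^D_a+\ze^D_{a+1})\big\}.\]
The right sides are i.i.d., so each exceeds $3\sqrt n$ with probability $o(1/n)$. Since $\ze^U$ is independent of $\ze^D$, we get $\PP[\ze^E<-4\sqrt n]=o(1/n)$ for $E=D,U$. Therefore
\begin{equation}\label{eq:lefttail}
\PP[\ze^E<-s]=o(s^{-2}),\qquad s\to\infty.
\end{equation}

Fix a smooth $0\leq\chi\leq1$ supported in $(0,3)$ and equal to one on $[1,2]$, and let $\chi_n(a)=\chi(a/m)$. Then $\langle\chi_n,\hat H_n\chi_n\rangle=O(1)+S_n$, where
\[S_n:=m^{-1/2}\sum_a\big(\tfrac12\chi_n(a)^2\ze^D_a+\chi_n(a)\chi_n(a+1)\ze^U_a\big).\]
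Thus $S_n$ is bounded below in probability. Let $S_n'\geq S_n$ be obtained by replacing each $\ze^E_a$ with $\max\{\ze^E_a,-\sqrt m\}$. By \eqref{eq:lefttail}, the new variables have mean $o(m^{-1/2})$, so $\EE[S_n']\to0$.

Feige's inequality \cite[Theorem 1]{Feige} states that independent nonnegative variables $Y_i$ with means at most one satisfy $\PP[\sum Y_i\leq\sum\EE Y_i+1]\geq1/13$. We apply it to $(1+Z_i)/2$, where $Z_i\geq-1$ are the independent summands of $S_n'$. This yields $\PP[S_n\leq3]\geq1/13$ for large $n$.

Suppose that some $\ze^E$ has infinite variance. By Fatou's lemma, its characteristic function $\varphi$ satisfies $(1-|\varphi(y)|^2)/y^2\to\infty$ as $y\to0$. Hence, for a constant $c\in\{\frac12,1\}$,
\[|\EE[\e^{\mathrm iyS_n}]|\leq|\varphi(cy/\sqrt m)|^{m/2}\to0,\qquad y\neq0.\]
Integrating against a Gaussian density gives $\EE[\e^{-S_n^2/2}]\to0$. So $\liminf_n\PP[S_n<-R]\geq1/13$ for every $R$, a contradiction.\qed

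\section{From Matrices to Energy Estimates}\label{sec:energy}

The arguments in this section are deterministic and use only Assumptions \ref{as:scale}, \ref{as:pot}, and \ref{as:growth}. For $f\in\C^{n+1}$, let
\[\nabla f(a):=m\big(\sigma^U(a)f(a+1)-\sigma^D(a)f(a)\big),\qquad a\geq0.\]
This is the usual difference quotient wherever the signs equal one. We define
\[\En(f):=\|\nabla f\|^2+\|\bar V^{1/2}f\|^2+b_n^+|f(0)|^2,\qquad X(f):=\|\nabla f\|^2+\|\bar V^{1/2}f\|^2+\la\|f\|^2.\]
Given $\la$, we partition $\N_0$ into the blocks $J_j=\{a_j,\ldots,a_{j+1}-1\}$, where
\begin{equation}\label{eq:blocks}
a_0:=0,\qquad a_{j+1}:=a_j+\lfloor m/h(a_j)\rfloor+1.
\end{equation}

\subsection{A Form Bound for the Noise}

\begin{lemma}\label{lem:noise}
Let $f\in\C^{n+1}$ and $g=|f|^2$. Then
\begin{equation}\label{eq:tv}
\|hf\|^2\leq X(f)\qquad\text{and}\qquad\sqrt\la\,|f(0)|^2\leq\sum_{a\geq0}h(a)|g(a+1)-g(a)|\leq X(f).
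\end{equation}
On $\G_n(\la,\eps)$, we have $|\langle f,\bar\xi f\rangle|\leq3\eps X(f)$.
\end{lemma}

\begin{proof}
Since $v\leq\bar V$, we have $\|\nabla f\|^2+\|hf\|^2\leq X(f)$. Also
\[|g(a+1)-g(a)|\leq m^{-1}|\nabla f(a)|\big(|f(a)|+|f(a+1)|\big).\]
As $h$ is nondecreasing, the sum in \eqref{eq:tv} is at most $2\|\nabla f\|\|hf\|\leq X(f)$. It is at least $\sqrt\la\,g(0)$ because $g$ has finite support.

Let $T_j$ be the total variation of $g$ on $J_j$. Summation by parts and \eqref{eq:good} give
\[\frac1m\Big|\sum_{a\in J_j}\bar\xi(a)g(a)\Big|\leq\eps h(a_j)\Big(\max_{J_j}g+T_j\Big)\leq\eps h(a_j)\Big(\frac1{|J_j|}\sum_{a\in J_j}g(a)+2T_j\Big).\]
We have $|J_j|\geq m/h(a_j)$, and $h\geq h(a_j)$ on $J_j$. Summing over $j$ and using \eqref{eq:tv} completes the proof.
\end{proof}

\subsection{The Energy Inequality}

\begin{proposition}\label{prop:energy}
Let $c_0=1/160$. There is an absolute constant $0<\eps_0\leq1/10$ with the following property. For every $r\geq0$ there are $\la_r\geq1$ and $n_r$ such that, if $\la\geq\la_r$, $n\geq n_r$, and $\G_n(\la,\eps_0)$ occurs, then
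\begin{equation}\label{eq:energy}
\|\e^\phi M_n\e^{-\phi}f\|^2\leq\|f\|^2+m_n^{-2}\big(\la\|f\|^2-c_0\En(f)\big)
\end{equation}
for all $f\in\C^{n+1}$ and all $\phi:\N_0\to\R$ with $|\phi(a+1)-\phi(a)|\leq r/m_n$.
\end{proposition}

\begin{proof}
We work on $\G_n(\la,\eps)$ with $\eps\leq1$. We take $\la$ and $n$ so large that $r\leq\eps\sqrt\la$ and $r\leq\eps m$.

We first absorb the conjugation into the noise. Let $\delta^D=0$ and $\delta^L(a)=-\delta^U(a)=\phi(a+1)-\phi(a)$, and put
\[\eta^E:=\bar\xi^E+(1-\e^{\delta^E})(m^2-\bar V^E-\bar\xi^E),\qquad z^E:=m^{-2}(\bar V^E+\eta^E).\]
By \eqref{eq:entries}, the entries of $3\e^\phi M\e^{-\phi}$ are $\sigma^E(1-z^E)$, with an extra $w_n$ at $(0,0)$. We have $|1-\e^{\delta^E}|\leq2r/m$ and $|2-\e^{\delta^U}-\e^{\delta^L}|\leq2r^2/m^2$. Hence \eqref{eq:good} implies
\begin{equation}\label{eq:eta}
|\eta^E|\leq5\eps mh,\qquad\Big|\sum_E\eta^E-\bar\xi\Big|\leq2r^2+\frac{2r}m(3\bar V+2\eps mh)\leq6\eps(h^2+\bar V).
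\end{equation}

Next, write $f^D(a)=f^L(a)=f(a)$ and $f^U(a)=f(a+1)$. Set $y^E:=\sigma^E(1-z^E)f^E$ on $\N_0$, and $y^L(-1):=w_nf(0)$. Then
\[(\e^\phi M\e^{-\phi}f)(a)=\tfrac13\big(y^L(a-1)+y^D(a)+y^U(a)\big),\qquad a\geq0.\]
Any three complex numbers satisfy
\[\Big|\frac{y_1+y_2+y_3}3\Big|^2=\frac13\sum_i|y_i|^2-\frac19\sum_{i<j}|y_i-y_j|^2\leq\frac13\sum_i|y_i|^2-\frac1{24}|y_2-y_3|^2.\]
We apply this at every site, together with
\[|y^U-y^D|^2\geq\frac{|\nabla f|^2}{2m^2}-2\sum_E|z^Ef^E|^2\qquad\text{and}\qquad\frac13\sum_E\|f^E\|^2=\|f\|^2-\frac{|f(0)|^2}{3m}.\]
The result is
\[\|\e^\phi M\e^{-\phi}f\|^2-\|f\|^2\leq\frac13\sum_E\big\langle f^E,\big(-2z^E+\tfrac54(z^E)^2\big)f^E\big\rangle-\frac{\|\nabla f\|^2}{48m^2}-\frac{1-w_n^2}{3m}|f(0)|^2.\]
Since $(x+y)^2\leq\frac65x^2+6y^2$ and $0\leq\bar V^E\leq m^2$, we have $\frac54m^2(z^E)^2\leq\frac32\bar V^E+8m^{-2}(\eta^E)^2$. Therefore $m^2(\|\e^\phi M\e^{-\phi}f\|^2-\|f\|^2)$ is at most
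\begin{equation}\label{eq:split}
-\frac1{48}\|\nabla f\|^2-\frac16\sum_E\langle f^E,\bar V^Ef^E\rangle-\frac{b_n(1+w_n)}3|f(0)|^2+\mathcal R,
\end{equation}
where
\[\mathcal R:=-\frac23\sum_E\langle f^E,\eta^Ef^E\rangle+\frac8{3m^2}\sum_E\|\eta^Ef^E\|^2.\]

It remains to estimate the terms of \eqref{eq:split}. From $\bar V^U\leq m^2$ we get $\bar V^U|f|^2\leq2\bar V^U|f^U|^2+2|\nabla f|^2$. So the first two terms add up to at most
\[-\tfrac1{80}\big(\|\nabla f\|^2+\|\bar V^{1/2}f\|^2\big).\]
By Assumption \ref{as:scale}, $b_n(1+w_n)\geq b_n^+-C$. By \eqref{eq:tv}, the third term is thus at most $-\frac13b_n^+|f(0)|^2+\eps X(f)$ once $\la$ is large.

We finally bound $\mathcal R$ using \eqref{eq:tv} and \eqref{eq:eta}. Since $h$ is nondecreasing, $m^{-2}\|\eta^Ef^E\|^2\leq25\eps^2X(f)$. Replacing $\langle f^U,\eta^Uf^U\rangle$ by $\langle f,\eta^Uf\rangle$ costs at most $5\eps X(f)$. Replacing $\sum_E\eta^E$ by $\bar\xi$ then costs at most $12\eps X(f)$. What remains is $\langle f,\bar\xi f\rangle$, which is bounded by Lemma \ref{lem:noise}. Thus $|\mathcal R|\leq C_1\eps X(f)$ with $C_1$ absolute. Choosing $\eps=\eps_0$ with $(C_1+1)\eps_0\leq1/160$ proves \eqref{eq:energy}.
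\end{proof}

From now on we write $\G_n(\la):=\G_n(\la,\eps_0)$. Transposition exchanges $U$ and $L$ and changes neither $v_n$ nor $\G_n(\la)$. So every result below also holds for the transposed model.

\subsection{Bounds on High Powers}

Let $\Phi(\la):=m_n^2\log(1+\la/m_n^2)$. For $m_n\geq1$,
\begin{equation}\label{eq:Phi}
\log(1+\la)\leq\Phi(\la)\leq\la,\qquad\text{and}\qquad\Phi(\la)\geq\la/2\quad\text{if }0\leq\la\leq m_n^2.
\end{equation}

\begin{proposition}\label{prop:apriori}
Fix a weight $\psi$ and $0<t_0<t_1$. There is $C$ such that for all large $n$, all $\la\geq1$, and all integers $k$ with $k\tau_n\in[t_0,t_1]$, the following hold on $\G_n(\la)$:
\begin{align}
\textstyle\sum_js_j(M_n^k)^{1/2}&\leq C\e^{C\la},\label{eq:schatten}\\
\|\e^\psi M_n^k\|+\|M_n^k\e^\psi\|&\leq C\e^{C\la},\label{eq:weighted}\\
\|\e^\psi M_n^k\e^\psi\|_1&\leq C\e^{C\Phi(\la)}.\label{eq:full}
\end{align}
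\end{proposition}

\begin{proof}
Let $r$ be the Lipschitz constant of $\psi$. Since $\G_n(\la)$ increases with $\la$, we may assume that $\la\geq\la_r$. Note that $k\asymp m^2$.

Let $\nu_1\leq\cdots\leq\nu_{n+1}$ be the eigenvalues of the form $\|\nabla f\|^2+\|v^{1/2}f\|^2$ on $\C^{n+1}$. By \eqref{eq:energy} and the min-max principle, $s_j(M)^2\leq\exp((\la-c_0\nu_j)/m^2)$. Horn's inequality \cite[Section 3.3]{HJ} states that $\sum_js_j(B_1\cdots B_k)^p\leq\sum_j\prod_is_j(B_i)^p$ for all square matrices $B_i$ and all $p>0$. Hence
\[\sum_js_j(M^k)^{1/2}\leq\e^{C\la}\sum_j\e^{-c\nu_j}.\]
To bound the last sum, change the signs of the coordinates so that $|\nabla f(a)|=m|f(a+1)-f(a)|$. Cut $\{0,\ldots,n\}$ into intervals of $\lfloor m\rfloor$ sites, the last possibly shorter. The form decreases if we keep only the gradient terms within each interval and replace $v$ by its minimum there. On an interval of $N\leq m$ sites, the gradient form has eigenvalues $4m^2\sin^2(\pi l/2N)\geq4l^2$, $0\leq l<N$. Thus
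\[\sum_j\e^{-c\nu_j}\leq\sum_{0\leq i\leq n/\lfloor m\rfloor}\e^{-cv(i\lfloor m\rfloor)}\sum_{l\geq0}\e^{-4cl^2}\leq C\]
by Assumption \ref{as:growth}. This proves \eqref{eq:schatten}.

Let $\psi_n(a)=\psi(a/m)$, so that $|\psi-\psi_n|\leq r/m$ on $\R_+$. The matrix $\e^{\psi_n}M^k$ is the product, for $j=k,\ldots,1$, of the factors
\[\big(\e^{j\psi_n/k}M\e^{-j\psi_n/k}\big)\e^{\psi_n/k}.\]
By \eqref{eq:energy} and the definition of a weight, each factor has squared norm at most
\[\max_{a\leq n}\exp\Big(\frac{2\psi_n(a)}k+\frac{\la-c_0v(a)}{m^2}\Big)\leq\e^{(\la+C)/m^2}.\]
Applying this to $M$ and to $M^\top$ proves \eqref{eq:weighted}.

If $\la\leq m^2$, split $k$ into three nearly equal parts and use
\[\|\e^\psi M^k\e^\psi\|_1\leq\|\e^\psi M^{k_1}\|\,\|M^{k_2}\|_1\,\|M^{k_3}\e^\psi\|.\]
Then \eqref{eq:full} follows from \eqref{eq:Phi}--\eqref{eq:weighted}. If $\la>m^2$, we use instead
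\[\|\e^\psi M^k\e^\psi\|_1\leq(n+1)\,\e^{2\psi((n+1)/m)}(1+\la/m^2)^{k/2}.\]
Since $v(n)\leq m^2$, both $\log(1+n/m)$ and $\psi(n/m)$ are at most $m^2+C$. As $\Phi(\la)\geq m^2/2$, we again obtain \eqref{eq:full}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Steps 1--3 are deterministic. We fix $\la\geq\la_0$, a realization, and a sequence of values of $n$ along which
\begin{equation}\label{eq:det}
\G_n(\la)\text{ occurs},\qquad\sup_{x\leq R}|W_n(x)-W(x)|+\max_{E,\,a\leq Rm}\frac{|\xi^E_n(a)|}m\to0\quad\text{for all }R.
\end{equation}
By Assumption \ref{as:pot}, for each $R$ and large $n$ all signs $\sigma^E(a)$ with $a\leq Rm$ equal one. Moreover, $\bar V_n\to\frac23V$ locally uniformly. For $\chi\in\mathcal C_w$ we write $\chi_n(a)=\chi(a/m)$. If a sequence $g$ is supported on $a\leq Rm$, then for large $n$ summation by parts gives
\begin{equation}\label{eq:parts}
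\frac1{2m}\sum_a\bar\xi(a)g(a)=-\int_0^\infty W_n\nabla g\dd x.
\end{equation}

\subsection{Step 1: Convergence of Resolvents}

\begin{lemma}\label{lem:limit}
The form $\mathfrak h$ extends to a closed semibounded form on $\mathcal D_w$. The operator $\hat H$ has compact resolvent and simple eigenvalues.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:noise} to $\chi_n$ and use \eqref{eq:parts}. In the limit,
\[\Big|\int_0^\infty W(|\chi|^2)'\dd x\Big|\leq\tfrac32\eps_0\big(\|\chi'\|^2+\|V^{1/2}\chi\|^2+\la\|\chi\|^2\big).\]
Since $\eps_0\leq1/10$ and $|\chi(0)|^2\leq2\|\chi\|\|\chi'\|$, the form $\mathfrak h+C\|\cdot\|^2$ is equivalent to $\|\cdot\|_*^2$ for large $C$. By continuity, \eqref{eq:form} remains valid for $f\in\mathcal C_w$ and $g\in\mathcal D_w$. Assumption \ref{as:growth} forces $V\to\infty$, so $\mathcal D_w$ embeds compactly in $L^2$.

If $\hat Hf=\mu f$, then \eqref{eq:form} shows that $f$ and $p:=f'-2Wf$ solve
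\[f'=p+2Wf,\qquad p'=2(V-\mu)f-2W(p+2Wf),\]
with $p(0)=wf(0)$, or with $f(0)=0$ if $w=\infty$. The solution is unique up to a scalar.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $f_n\in\C^{n+1}$ be such that $\En(f_n)+\|f_n\|^2$ is bounded. Along a subsequence, $f_n$ converges in $L^2$ to some $f\in\mathcal D_w$, and $\langle\chi_n,\hat H_nf_n\rangle\to\mathfrak h(\chi,f)$ for all $\chi\in\mathcal C_w$.
\end{lemma}

\begin{proof}
The piecewise linear interpolations of the $f_n$ are bounded in $H^1[0,R]$ for every $R$. So along a subsequence $f_n\to f$ locally uniformly, and $\nabla f_n\to f'$ weakly in each $L^2[0,R]$. Lower semicontinuity gives $\|f\|_*<\infty$. If $w=\infty$, the bound on $b_n^+|f_n(0)|^2$ gives $f(0)=0$. Finally, $\int_R^\infty|f_n|^2\leq C/v_n(\lfloor Rm\rfloor)$, so $f_n\to f$ in $L^2$ by Assumption \ref{as:growth}.

For real $\chi$ and large $n$,
\begin{multline*}
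\langle\chi_n,\hat H_nf_n\rangle=\tfrac12\langle\nabla\chi_n,\nabla f_n\rangle+\tfrac12b_n\chi(0)f_n(0)\\
+\frac1{2m}\sum_a\big(D(a)\chi_n(a)f_n(a)+U(a)\chi_n(a)f_n(a+1)+L(a)\chi_n(a+1)f_n(a)\big).
\end{multline*}
The first two terms converge to the first two terms of \eqref{eq:form}. Replacing $a+1$ by $a$ in the sum costs at most $C\max_{a\leq Rm}(|U(a)|+|L(a)|)/m$, where $R$ depends on $\chi$. This tends to zero. After the replacement, the potential part converges to $\langle\chi,Vf\rangle$. The noise part converges to $-\int W(\chi f)'$ by \eqref{eq:parts}, because $\nabla(\chi_nf_n)\to(\chi f)'$ weakly.
\end{proof}

Increasing $\la$ if necessary, we assume that $\la>-\mu_1$. Since $\|Mf\|^2\geq\|f\|^2-2\tau\operatorname{Re}\langle f,\hat H_nf\rangle$, the energy inequality gives
\begin{equation}\label{eq:coercive}
\operatorname{Re}\langle f,(\hat H_n+\la)f\rangle\geq\tfrac34c_0\En(f)+\tfrac14\la\|f\|^2.
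\end{equation}
Hence $G_n:=(\hat H_n+\la)^{-1}\pi_n$ is well defined. Let $G:=(\hat H+\la)^{-1}$.

Suppose that $g_n\to g$ weakly in $L^2$. By \eqref{eq:coercive}, Lemma \ref{lem:compact} applies to $f_n=G_ng_n$. Every subsequential limit $f$ satisfies $\mathfrak h(\chi,f)+\la\langle\chi,f\rangle=\langle\chi,g\rangle$ for all $\chi\in\mathcal C_w$, so $f=Gg$. Also $Gg_n\to Gg$, since $G$ is compact. Thus $(G_n-G)g_n\to0$. By weak compactness of the unit ball,
\begin{equation}\label{eq:resolvent}
\|G_n-G\|\to0.
\end{equation}

\subsection{Step 2: Convergence in Operator Norm}

By \eqref{eq:energy}, $\|M^k\|$ stays bounded when $k\tau$ does. We first show that
\begin{equation}\label{eq:strong}
M_n^{k_n}\to\hat K(s)\quad\text{and}\quad(M_n^\top)^{k_n}\to\hat K(s)\quad\text{strongly, whenever }k_n\tau_n\to s\geq0.
\end{equation}
It suffices to treat $M_n$ and to test on an eigenfunction, say $\hat H\varphi=\mu\varphi$. Let $\varphi_n=(\mu+\la)G_n\varphi$. Then $\varphi_n\to\varphi$, and $(\hat H_n-\mu)\varphi_n=(\mu+\la)(\pi_n\varphi-\varphi_n)\to0$. A telescoping sum gives
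\[\|M^{k_n}\varphi_n-(1-\tau\mu)^{k_n}\varphi_n\|\leq Ck_n\tau\|(\hat H_n-\mu)\varphi_n\|\to0,\]
which proves \eqref{eq:strong}.

Now let $k_n\tau_n\to t>0$, and let $f_n\to f$ weakly. Summing \eqref{eq:energy} along the orbit of $\pi_nf_n$ gives
\[m^{-2}\sum_{0\leq j<k_n}\En(M^j\pi_nf_n)\leq C.\]
Since $k_n\asymp m^2$, there are $j_n<k_n$ for which $\En(M^{j_n}\pi_nf_n)$ is bounded. By Lemma \ref{lem:compact}, along a subsequence $M^{j_n}\pi_nf_n$ converges in $L^2$ and $j_n\tau\to s\in[0,t]$. The second limit in \eqref{eq:strong} identifies the limit as $\hat K(s)f$. The first then gives $M^{k_n}f_n\to\hat K(t-s)\hat K(s)f=\hat K(t)f$. As $\hat K(t)$ is compact, we conclude as in Step 1 that
\[\|M_n^{k_n}-\hat K(t)\|\to0.\]

\subsection{Step 3: Convergence in Weighted Trace Norm}

Let $B_n=M_n^{k_n}-\hat K(t)$. By Fatou's lemma, $\hat K(t)$ inherits the bounds \eqref{eq:schatten} and \eqref{eq:weighted}. Since $s_{2j}(B_n)\leq s_{2j-1}(B_n)\leq s_j(M^{k_n})+s_j(\hat K(t))$, we get
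\[\|B_n\|_1\leq\|B_n\|^{1/2}\sum_js_j(B_n)^{1/2}\leq C\|B_n\|^{1/2}\to0.\]
Applying \eqref{eq:weighted} to the weight $\tilde\psi(x)=\psi(x)+\log(1+x)$ gives
\[\|\e^\psi B_n\|+\|B_n\e^\psi\|\leq2\e^{\psi(R)}\|B_n\|+C/(1+R)\]
for every $R$, so the left side tends to zero. Splitting $k_n$ into three nearly equal parts, we conclude that
\[\e^\psi M_n^{k_n}\e^\psi\to\e^\psi\hat K(t)\e^\psi\quad\text{in trace norm, whenever }k_n\tau_n\to t>0.\]
For $t\geq t_0$ the limit equals $\e^\psi\hat K(t_0/3)\cdot\hat K(t-2t_0/3)\cdot\hat K(t_0/3)\e^\psi$, which is continuous in $t$ for the trace norm. Hence \eqref{eq:main} holds along every sequence that satisfies \eqref{eq:det}.

\subsection{Step 4: Convergence in Probability}

Every subsequence has a further subsequence along which the limit in \eqref{eq:det} holds almost surely, and we work along such a subsequence. By Assumption \ref{as:osc}, almost surely there is $\la$ for which $\G_n(\la)$ occurs infinitely often. So $\hat H$ is well defined.

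Let $Y_n$ be the supremum in \eqref{eq:main}. For each $\la\geq\la_0$, Steps 1--3 show that $Y_n\mathbf 1_{\G_n(\la)}\to0$ almost surely. Thus $\limsup_n\PP[Y_n>\delta]\leq\limsup_n\PP[\G_n(\la)^c]$ for every $\delta>0$. Letting $\la\to\infty$ proves \eqref{eq:main}. Finally, \eqref{eq:observables} follows from \eqref{eq:main} for the weights $0$ and $\tilde\psi$, since $\e^{-\tilde\psi}f$ and $\e^{-\tilde\psi}g$ lie in $L^2$.\qed

\subsection{Proof of Proposition \ref{prop:eig}}\label{sec:eig}

As in Step 4, it suffices to argue under \eqref{eq:det}. By \eqref{eq:resolvent}, the Riesz projection of $G_n$ for a small circle around $(\mu_j+\la)^{-1}$ converges in norm to that of $G$. It therefore has rank one for large $n$. So a small disc centered at $\mu_j$ contains exactly one eigenvalue of $\hat H_n$, and this eigenvalue is algebraically simple. It is real because $\hat H_n$ is a real matrix.

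It remains to exclude other eigenvalues with real part bounded above. Let $\hat H_nf_n=z_nf_n$ with $\|f_n\|=1$ and $\operatorname{Re}z_n\leq R$. By \eqref{eq:coercive} and Lemma \ref{lem:compact}, along a subsequence $f_n\to f$ with $\|f\|=1$, and $z_n\langle\chi_n,f_n\rangle\to\mathfrak h(\chi,f)$ for all $\chi\in\mathcal C_w$. Choosing $\chi$ with $\langle\chi,f\rangle\neq0$ shows that $z_n$ converges to some $z$. Then $\hat Hf=zf$, so $z$ is one of the $\mu_j$.\qed

\section{Proof of Theorem \ref{thm:moments}}\label{sec:moments}

\subsection{Step 1: A Union Bound}

Define
\[\mathcal B^E(a):=\Big\{\max_{0\leq k\leq2m/h(a)}\Big|\sum_{b=a}^{a+k}\bar\xi^E(b)\Big|>\frac{\eps mh(a)}6\Big\},\qquad F(a):=\max_E\PP[\mathcal B^E(a)].\]

\begin{lemma}\label{lem:union}
With $a_j$ as in \eqref{eq:blocks},
\begin{equation}\label{eq:inclusion}
\G_n(\la,\eps)^c\subset\bigcup_E\bigcup_{j:\,a_j\leq n}\mathcal B^E(a_j).
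\end{equation}
If $h(a)F(a)\leq\rho(1+a/m)^{-2}$ for $0\leq a\leq n$, then $\PP[\G_n(\la,\eps)^c]\leq24\rho$.
\end{lemma}

\begin{proof}
If $a\in J_j$ and $0\leq k\leq m/h(a)$, then $[a,a+k]\subset[a_j,a_j+2m/h(a_j)]$. So outside $\mathcal B^E(a_j)$ we have $|\sum_{b=a}^{a+k}\bar\xi^E(b)|\leq\eps mh(a)/3$. This proves \eqref{eq:inclusion}. Next, $|J_j|h(a_j)/m\geq1$, and $1+a/m\leq2(1+a_j/m)$ on $J_j$. Hence
\[\sum_{j:\,a_j\leq n}F(a_j)\leq\frac{4\rho}m\sum_{a\geq0}(1+a/m)^{-2}\leq8\rho.\qedhere\]
\end{proof}

\subsection{Step 2: Tails of the Oscillation}

\begin{lemma}\label{lem:tail}
Under the hypotheses of Theorem \ref{thm:moments}, for all $\eps,q>0$ there are $C$, $\la_*$, and $n_*$ such that
\[\PP[\G_n(\la,\eps)^c]\leq C\e^{-q\Phi(\la)},\qquad\la\geq\la_*,\ n\geq n_*.\]
\end{lemma}

\begin{proof}
Fix $a\leq n$ and write $h=h(a)$. By \eqref{eq:Phi}, $\Phi(h^2)$ is at least each of $\Phi(\la)$, $\log h$, and $v(a)/2$. Assumption \ref{as:growth} gives $v(a)/2\geq2\log(1+a/m)-c$. By Lemma \ref{lem:union}, and since $q$ is arbitrary, it therefore suffices to prove
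\begin{equation}\label{eq:Fbound}
F(a)\leq C\e^{-q\Phi(h^2)}.
\end{equation}

Suppose first that $h>2m$. Then $\mathcal B^E(a)$ involves a single site. By Assumption \ref{as:tails} and Markov's inequality,
\[F(a)\leq C_\kappa\big(1+(\eps h/6m)^{4/3}\big)^{-\kappa m^2}\]
for every $\kappa$. Since $\log(1+(\eps y/6)^{4/3})\geq c_\eps\log(1+y^2)$ for $y\geq2$, this gives \eqref{eq:Fbound}.

Suppose now that $h\leq2m$. The window defining $\mathcal B^E(a)$ has at most $4m/h$ sites, which is at most $m$ if $\la\geq16$. With probability at least $1-mC_\kappa2^{-\kappa m^2}$, all its sites satisfy $|\xi^E(b)|\leq m^2$. For large $\kappa$ the exceptional probability is at most $C\e^{-qh^2}$. We may thus work with
\[\ze_b:=m^{-1/2}\bar\xi^E(b)\mathbf 1_{\{|\xi^E(b)|\leq m^2\}}.\]
By Assumption \ref{as:ind}, the sum of $|\EE\ze_b|$ over the window is at most $C\sqrt m$, hence at most $\eps\sqrt m\,h/12$ for large $\la$.

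Let $Z_b=\ze_b-\EE\ze_b$. Since $1+x\geq2^x$ on $[0,1]$, Assumption \ref{as:tails} gives $\EE[\exp(\kappa|Z_b|^{4/3})]\leq C_\kappa$ for every $\kappa$. It follows that for every $\delta>0$,
\[\log\EE[\e^{yZ_b}]\leq C_\delta y^2+\delta y^4,\qquad y\in\R.\]
For $|y|\leq1$ this is Taylor's formula. For $|y|\geq1$ it follows from Young's inequality $|yZ_b|\leq\delta y^4+\kappa_\delta|Z_b|^{4/3}$.

We apply Doob's maximal inequality to $\exp(y\sum Z_b)$ with $y=\pm\Lambda h/\sqrt m$. Using $h\leq2m$, we obtain
\[\PP\Big[\max_{k\leq2m/h}\Big|\sum_{b=a}^{a+k}Z_b\Big|>\frac{\eps\sqrt m\,h}{12}\Big]\leq2\exp\Big(-\frac{\eps\Lambda}{12}h^2+4C_\delta\Lambda^2h+8\delta\Lambda^4h^2\Big).\]
Choose $\Lambda$ large, then $\delta$ small, then $\la_*$ large. The right side is then at most $2\e^{-qh^2}$. Since $\Phi(h^2)\leq h^2$, this proves \eqref{eq:Fbound}.
\end{proof}

\subsection{Step 3: Uniform Integrability}

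Lemma \ref{lem:tail} and \eqref{eq:Phi} imply Assumption \ref{as:osc}, so Theorem \ref{thm:main} applies. Let
\[\Gamma_n:=\sup_{t_0\leq t\leq t_1}\|\e^\psi\hat K_n(t)\e^\psi\|_1.\]
Every $y\geq\la_*$ equals $\Phi(\la)$ for some $\la\geq\la_*$. So \eqref{eq:full} and Lemma \ref{lem:tail} give
\[\PP[\Gamma_n>C\e^{Cy}]\leq C_q\e^{-qy},\qquad y\geq\la_*,\ n\geq n_*,\]
where $C$ does not depend on $q$. Hence $\limsup_n\EE[\Gamma_n^p]<\infty$ for every $p$. By Fatou's lemma, the corresponding supremum for $\hat K$ has all moments too. The convergence in probability in \eqref{eq:main} therefore holds in every $L^p$, and \eqref{eq:observables} follows as before.\qed

\subsection{Proof of Proposition \ref{prop:lind}}\label{sec:lind}

Fix $\eps>0$ and a small $\delta>0$. Replace $\xi^E(b)$ by zero whenever its modulus exceeds $\delta m(1+b/m)^{\alpha/2}$. By \eqref{eq:lind}, with probability tending to one this changes nothing. So it suffices to treat the truncated noise.

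Let $a\leq n$ and $h=h(a)$. For large $\la$ we have $h^2\geq c(1+a/m)^\alpha$, and the window defining $\mathcal B^E(a)$ has at most $m$ sites. On this window, the absolute means of the truncated variables add up to at most $Cm/\delta$, which is at most $\eps mh/12$ for large $\la$. Once centered, these variables have total variance at most $\Sigma:=Cm^2$ and are bounded by $B:=C\delta mh$, with $C$ independent of $\delta$.

Bennett's inequality \cite{Bennett}, combined with Doob's, bounds the probability that some partial sum of such variables exceeds $x$ in modulus by $2(\e\Sigma/Bx)^{x/B}$. We take $x=\eps mh/12$, so that $x/B=\eps/(12C\delta)$. For $\delta$ small enough this gives
\[F(a)\leq C'h^{-2-4/\alpha},\qquad\text{hence}\qquad hF(a)\leq C''\la^{-1/2}(1+a/m)^{-2}.\]
Lemma \ref{lem:union} completes the proof.\qed

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

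Assumptions \ref{as:noise} and \ref{as:osc} are preserved when the noise is multiplied by a constant, so (1) implies (2). For a symmetric model and large $n$ we have $\|\hat K_n(1)\|\geq-\mu_{n;1}/2$, so (2) implies (3). We now assume (3) and prove (1). All signs $\sigma^E$ equal one here.

\subsection{Step 1: Test Functions}

Fix $\eps>0$ and $0<\delta<1/2$. Write $\hat H^{(u)}_n=\hat H^{(0)}_n+u\Xi_n$, and let $u>0$ be a constant to be chosen. By (3) applied to $\pm u$, for all large $\la$ and $n$ the event
\begin{equation}\label{eq:formevent}
u|\langle f,\Xi_nf\rangle|\leq\langle f,\hat H_n^{(0)}f\rangle+\la\|f\|^2\qquad\text{for all }f\in\C^{n+1}
\end{equation}
has probability at least $1-\delta$. Below, the constants $C$ do not depend on $\eps$, $\delta$, $u$, or $\la$.

Let $h_j=h(a_j)$ and $\ell_j=\lceil m/h_j\rceil$. For fixed $\la\geq900$ and large $n$ we have $h_j\leq2m$, so
\[m/h_j\leq\ell_j\leq3m/h_j\leq m/10.\]
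Call $j$ {\bf interior} if $m\leq a_j\leq n-m$. For such $j$, let $f_j$ be the trapezoidal function that equals one on $[a_j,a_j+3\ell_j]$ and has support $I_j=[a_j-\ell_j,a_j+4\ell_j]$. By \eqref{eq:regular}, the right side of \eqref{eq:formevent} is at most $Ch_j$ for $f=f_j$. We can therefore choose $u$, depending only on $\eps$ and $C$, so that on \eqref{eq:formevent} the variables
\[S_j:=2m\langle f_j,\Xi_nf_j\rangle=\sum_a\big(f_j(a)^2\xi^D(a)+2f_j(a)f_j(a+1)\xi^U(a)\big)\]
satisfy $|S_j|\leq\eps mh_j/12$ for all interior $j$.

If $I_i$ meets $I_j$, then $|a_i-a_j|\leq m$, so $\ell_i\asymp\ell_j$ by \eqref{eq:regular}. Since $a_{i+1}-a_i\geq\ell_i$, each $I_j$ meets at most $C$ of the others. Hence the interior indices split into at most $C+1$ classes, within each of which the $S_j$ are independent. If independent events have a union of probability at most $\delta<1/2$, then their probabilities add up to at most $2\delta$. Thus
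\begin{equation}\label{eq:sumS}
\sum_{j\text{ interior}}\PP\big[|S_j|>\eps mh_j/12\big]\leq C\delta.
\end{equation}

\subsection{Step 2: Maximal Inequalities}

Fix an interior $j$ and $E\in\{D,U\}$. The variables $\xi^E(b)$ that define $\mathcal B^E(a_j)$ all appear in $S_j$ with the same coefficient, which is $1$ or $2$. List them first, in order, among the independent summands of $S_j$. By Assumption \ref{as:ind}, any sub-sum of $S_j$ has second moment at most $Cm^2$. For large $\la$, it is therefore at most $\eps mh_j/12$ in modulus with probability at least $1/2$. Conditioning on the first partial sum that exceeds $\eps mh_j/6$ in modulus (Ottaviani's argument), we get
\[\PP[\mathcal B^E(a_j)]\leq2\,\PP\big[|S_j|>\eps mh_j/12\big].\]

For the remaining indices with $a_j\leq n$, the events $\mathcal B^E(a_j)$ involve only the noise on $[0,2m]$ and on $[n-m,n]$. By Kolmogorov's maximal inequality and Assumption \ref{as:ind}, their union has probability at most $C/(\eps^2\la)$. Combining these bounds with \eqref{eq:inclusion} and \eqref{eq:sumS} gives
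\[\limsup_{n\to\infty}\PP[\G_n(\la,\eps)^c]\leq C\delta+C/(\eps^2\la)\]
for all large $\la$. Letting $\la\to\infty$ and then $\delta\to0$ proves (1).\qed

\begin{thebibliography}{99}

\bibitem{Bennett} G.~Bennett. Probability inequalities for the sum of independent random variables. \emph{J. Amer. Statist. Assoc.} 57 (1962), 33--45.

\bibitem{BV} A.~Bloemendal and B.~Vir\'ag. Limits of spiked random matrices I. \emph{Probab. Theory Related Fields} 156 (2013), 795--825.

\bibitem{Davies} E.~B.~Davies. Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.} 109 (1987), 319--333.

\bibitem{DE} I.~Dumitriu and A.~Edelman. Matrix models for beta ensembles. \emph{J. Math. Phys.} 43 (2002), 5830--5847.

\bibitem{ES} A.~Edelman and B.~D.~Sutton. From random matrices to stochastic operators. \emph{J. Stat. Phys.} 127 (2007), 1121--1165.

\bibitem{Feige} U.~Feige. On sums of independent random variables with unbounded variance and estimating the average degree in a graph. \emph{SIAM J. Comput.} 35 (2006), 964--984.

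\bibitem{GL20} P.~Y.~Gaudreau Lamarre. On the convergence of random tridiagonal matrices to stochastic semigroups. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020). arXiv:1904.07932.

\bibitem{GL21} P.~Y.~Gaudreau Lamarre. Semigroups for one-dimensional Schr\"odinger operators with multiplicative Gaussian noise. \emph{Electron. J. Probab.} 26 (2021), paper no.~107.

\bibitem{GLS} P.~Y.~Gaudreau Lamarre and M.~Shkolnikov. Edge of spiked beta ensembles, stochastic Airy semigroups and reflected Brownian motions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019). arXiv:1706.08451.

\bibitem{GS} V.~Gorin and M.~Shkolnikov. Stochastic Airy semigroup through tridiagonal matrices. \emph{Ann. Probab.} 46 (2018), 2287--2344. Numbering as in arXiv:1601.06800.

\bibitem{HJ} R.~A.~Horn and C.~R.~Johnson. \emph{Topics in Matrix Analysis}. Cambridge University Press, 1991.

\bibitem{KRV} M.~Krishnapur, B.~Rider, and B.~Vir\'ag. Universality of the stochastic Airy operator. \emph{Comm. Pure Appl. Math.} 69 (2016), 145--199.

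\bibitem{Kwak} H.-G.~Kwak. Operator limits of random matrices: Edge universality and sharp approximations. Preprint (2026), arXiv:2610.35808.

\bibitem{LY} J.~O.~Lee and J.~Yin. A necessary and sufficient condition for edge universality of Wigner matrices. \emph{Duke Math. J.} 163 (2014), 117--173.

\bibitem{MV} V.~G.~Maz'ya and I.~E.~Verbitsky. Infinitesimal form boundedness and Trudinger's subordination for the Schr\"odinger operator. \emph{Invent. Math.} 162 (2005), 81--136.

\bibitem{RRV} J.~A.~Ram\'irez, B.~Rider, and B.~Vir\'ag. Beta ensembles, stochastic Airy spectrum, and a diffusion. \emph{J. Amer. Math. Soc.} 24 (2011), 919--944.

\bibitem{Trotter} H.~F.~Trotter. Approximation of semi-groups of operators. \emph{Pacific J. Math.} 8 (1958), 887--919.

\end{thebibliography}
\end{document}
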